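# The relative Dixmier property for arbitrary inclusions of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archbold, Robert and Tikuisis characterised the unital C\*-algebras in which every element can be averaged into the centre by unitary conjugation. We extend their theorem to all unital inclusions $B\subseteq A$, characterising when every element of $A$ can be averaged in norm into $B'\cap A$ by unitaries of $B$. We also extend their formula for the distance between Dixmier sets to all inclusions. No simplicity, separability, conditional expectation or finite index is assumed. In addition, we remove the proper infiniteness hypothesis from a recent theorem of Zhou and answer a question of Kwaśniewski and Meyer.

## 1. Introduction

All inclusions are unital. For $B\subseteq A$ and $a\in A$, put
$$D_B(a)=\overline{\operatorname{conv}}^{\|\cdot\|}\{u^*au:u\in\mathcal U(B)\}.$$
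The inclusion has the *relative Dixmier property* if $D_B(a)$ meets $B'\cap A$ for every $a\in A$. For $A=B$ this is the Dixmier property of $B$.

### Previous results

Von Neumann algebras have the Dixmier property [Di]. A simple unital C\*-algebra has it if and only if it has at most one tracial state [HZ]. Building on [Oz, NRS], Archbold, Robert and Tikuisis settled the case $A=B$.

**Theorem** ([ART, Theorem 2.6]). *A unital C\*-algebra $B$ has the Dixmier property if and only if*

- (i) *$B$ is weakly central, that is, distinct maximal ideals have distinct intersections with the centre;*
- (ii) *every simple quotient of $B$ has at most one tracial state;*
- (iii) *every extreme tracial state of $B$ factors through a simple quotient.*

They also computed $\operatorname{dist}(D_B(a),D_B(b))$ for $a,b\in B$ [ART, Theorem 4.12]. Later work treats individual elements [AGR] and simultaneous averaging [CRS], still for elements of $B$.

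For proper inclusions, the main known results concern special classes.

- If $B$ is maximal abelian, the relative Dixmier property is equivalent to unique extension of pure states [An, ABG].
- For II$_1$ factors with separable predual, every element can be averaged to a scalar if and only if the inclusion is irreducible and has finite index [Po99].
- Popa [Po00] proved that every element can be averaged to a scalar if $B$ has this property, there is a conditional expectation of finite index, and $\pi_\varphi(B)'\cap\pi_\varphi(A)''=\mathbb C$ for some state $\varphi$. His results on crossed products show that finite index is not necessary; see [Rø, §3].

To my knowledge, no characterisation for general $A$ was known, even when $B$ is simple.

### New results

A **fibre** of $B$ is a homomorphism $\pi:B\to N$ of one of two kinds:

- the quotient map onto a simple quotient $N$ that has no tracial state;
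- the GNS map into the finite factor $N=\pi_\tau(B)''$, where $\tau$ is an extreme tracial state.

In both cases $N$ is simple. Let $I(N)$ be its injective envelope. A **pseudo-expectation** at the fibre is a unital completely positive (ucp) map $E:A\to I(N)$ extending $\pi$. Such maps always exist. The name follows Pitts, who considered extensions of $B\hookrightarrow I(B)$; see [PZ].

**Theorem A.** *An inclusion $B\subseteq A$ has the relative Dixmier property if and only if $B$ satisfies* (i)–(iii) *and*

- (iv) *at every fibre of $B$, two pseudo-expectations that agree on $B'\cap A$ are equal.*

For $A=B$, condition (iv) is vacuous and this is the theorem of [ART]. We use that theorem only to translate (i)–(iii) into the Dixmier property of $B$.

Theorem A follows from an exact formula that holds for every inclusion. Let $\Sigma_N$ be the set of all states of $I(N)$ if $N$ is traceless, and the set of states of $I(N)$ extending the trace if $N$ is a finite factor. Put $W_N(y)=\{\sigma(y):\sigma\in\Sigma_N\}$.

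**Theorem B.** *Let $B\subseteq A$ be any inclusion, $a,b\in A$, and $X\subseteq A$ a $B$-subbimodule. Then*
$$\operatorname{dist}\big(D_B(a)-D_B(b),\,X\big)=\max_{N,\Theta}\ \operatorname{dist}\big(W_N(\Theta a),\,W_N(\Theta b)\big).$$
*The maximum is over all fibres and all completely contractive $B$-bimodule maps $\Theta:A\to I(N)$ that vanish on $X$.*

When $A=B$, each $\Theta$ is a scalar multiple of $\pi$ by Lemma 2.1. Taking $X=0$ then recovers [ART, Theorem 4.12].

For simple $B$ we obtain a relative Haagerup–Zsidó theorem.

**Corollary C.** *Let $B\subseteq A$ with $B$ simple. Then $D_B(a)$ meets $\mathbb C1$ for every $a\in A$ if and only if $B$ has at most one tracial state and there is exactly one pseudo-expectation $E:A\to I(N)$ at its unique fibre. In that case*
$$D_B(a)\cap\mathbb C1=W_N(E(a)).$$
*If $B$ is simple and traceless, or is a II$_1$ factor, it suffices that a single state of $B$ extend uniquely to $A$.*

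Section 6 contains two further results. The first extends a theorem of Zhou [Zh] on weak averaging from properly infinite to arbitrary von Neumann algebras. The second shows that unique extension of states cannot replace (iv). It also answers a question from [KM, Remark 7.5], listed as open in [Za].

The main work concerns non-injective II$_1$ fibres, where invariant states need not exist. The use of invariant convex sets of states follows [Ke] and [ART2]. The passage between states and bimodule maps on $\mathbb B(L^2N)$ is as in [DP].

## 2. Preliminaries

Let $\operatorname{Mix}(B)$ be the convex hull of the maps $a\mapsto u^*au$, $u\in\mathcal U(B)$. For a state $\varphi$ of $A$, let $K_B(\varphi)$ be the weak\* closure of $\varphi\circ\operatorname{Mix}(B)$. By Hahn–Banach,
$$\psi\in K_B(\varphi)\iff \inf_{u\in\mathcal U(B)}\varphi(u^*au)\le\psi(a)\quad\text{for all }a=a^*\in A.\tag{1}$$
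If $\psi\in K_B(\varphi)$, then $K_B(\psi)\subseteq K_B(\varphi)$. By compactness, $K_B(\varphi)|_B=K_B(\varphi|_B)$.

Let $H$ be the GNS space of $\varphi|_B$. Compressing $\pi_\varphi$ to $H$ gives a ucp map $\Phi_\varphi:A\to\mathbb B(H)$. It extends the GNS representation of $B$ and satisfies
$$\langle\Phi_\varphi(a)\hat b,\hat c\rangle=\varphi(c^*ab)\qquad(b,c\in B).$$
Recall that a ucp map that is multiplicative on $B$ is a $B$-bimodule map. We use the following known results.

**(F1)** [Ham] The algebra $I(N)\supseteq N$ is injective. It is also *rigid*: the identity is the only ucp map $I(N)\to I(N)$ fixing $N$ pointwise.

**(F2)** [Di] For a finite von Neumann algebra $M$, some net $S_i\in\operatorname{Mix}(M)$ converges on $M$, pointwise in norm, to the centre-valued trace.

**(F3)** If $q$ is a bounded positive Hermitian quadratic form on a unital C\*-algebra, then for every finite family $(x_k)$,
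$$\sum_k q(x_k)\le\Big(\Big\|\sum_k x_k^*x_k\Big\|+\Big\|\sum_k x_kx_k^*\Big\|\Big)\sup_{u\text{ unitary}}q(u).$$
This is the Pisier–Haagerup little Grothendieck inequality [Haa, Appendix], combined with the Russo–Dye theorem.

**(F4)** [Po95] Let $Q$ be a countably generated von Neumann subalgebra of a II$_1$ factor $N$. The tracial ultrapower $N^\omega$ contains Haar unitaries $u_1,u_2,\dots$ such that $Q,u_1,u_2,\dots$ are \*-free.

**(F5)** (Minimax.) Let $K$ be compact convex and $\mathcal C$ convex. If $f:K\times\mathcal C\to\mathbb R$ is affine in each variable and continuous in the first, then $\inf_{\mathcal C}\max_K f=\max_K\inf_{\mathcal C}f$.

**Lemma 2.1.** *Let $N$ be simple and unital, and let $\sigma$ be a state of $I(N)$. Let $N_0\subseteq N$ be a unital C\*-subalgebra that is weakly dense in $N$ in the GNS representation of $\sigma|_N$.*

(a) *If $y\in I(N)$ and $\sigma(N_0\,y\,N_0)=0$, then $y=0$.*

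(b) *$N_0'\cap I(N)=\mathbb C1$.*

*In particular this applies at any fibre, with $N_0=\pi(B)$ and $\sigma\in\Sigma_N$.*

*Proof.* Let $\Phi:I(N)\to\mathbb B(H)$ be ucp and multiplicative on $N$. Then $\Phi|_N$ is faithful, and its inverse extends to a ucp map $P:\mathbb B(H)\to I(N)$. Rigidity gives $P\Phi=\mathrm{id}$, so $\Phi$ is injective. In particular $I(N)$ is simple and $\Phi_\sigma$ is injective.

In (a), the hypothesis says that $\Phi_\sigma(y)=0$.

For (b), suppose $y$ commutes with $N_0$. By weak density, $\Phi_\sigma(y)$ commutes with $\Phi_\sigma(N)$. As $\Phi_\sigma$ is an injective bimodule map, $y$ commutes with $N$. By rigidity, every unitary in $N'\cap I(N)$ is central in $I(N)$, hence scalar. ∎

## 3. Finite factors

In this section $N$ is a finite factor with trace $\tau$, and $A\supseteq N$ is any C\*-algebra. Let $S_\tau(A)$ be the set of states of $A$ extending $\tau$, so that $\Sigma_N=S_\tau(I(N))$. For $y=y^*\in A$, Hahn–Banach gives
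$$\min_{\varphi\in S_\tau(A)}\varphi(y)=\sup_{m\in N,\ m\le y}\tau(m),\qquad \max_{\varphi\in S_\tau(A)}\varphi(y)=\inf_{d\in N,\ d\ge y}\tau(d).\tag{2}$$

Let $\mathcal T$ be the convex set of maps
$$T(x)=\sum_{k=1}^r b_k^*xb_k,\qquad b_k\in N,\quad \sum_k b_kb_k^*=1.$$
These maps need not be unital, but $S_\tau(A)\circ T\subseteq S_\tau(A)$.

Fix a ucp map $P:\mathbb B(L^2N)\to I(N)$ that is the identity on $N$. For $\varphi\in S_\tau(A)$, the map $E_\varphi=P\Phi_\varphi$ is a pseudo-expectation.

**Lemma 3.1.** *For $\varphi\in S_\tau(A)$ and $\sigma\in\Sigma_N$, the state $\sigma E_\varphi$ lies in the weak\* closure of $\varphi\circ\mathcal T$.*

*Proof.* For a finite family $b=(b_k)$ in $N$ with $\sum\|b_k\|_2^2=1$, put $\chi_b=\sum_k\langle\,\cdot\,\hat b_k,\hat b_k\rangle$. These states form a weak\* dense convex subset of the state space of $\mathbb B(L^2N)$. Moreover $\chi_b|_N=\tau(h\,\cdot)$, where $h=\sum b_kb_k^*$.

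Take a net $\chi_b\to\sigma P$. Since $\sigma P|_N=\tau$, we have $h\to1$ weakly in $L^1(N)$. After passing to convex combinations, we may assume $\|h-1\|_1\to0$.

Replace each $b_k$ by $\max(h,1)^{-1/2}b_k$, and adjoin the element $(1-h)_+^{1/2}$. The new family satisfies $\sum b_kb_k^*=1$. Its squared distance from the old family in $\ell^2(L^2N)$ is
$$\tau\big((h^{1/2}-1)_+^2\big)+\tau\big((1-h)_+\big)\le\|h-1\|_1.$$
Hence the new states $\chi_b$ still converge to $\sigma P$. Finally, $\chi_b\Phi_\varphi=\varphi T$ for the corresponding $T\in\mathcal T$. ∎

The next lemma says that if a map in $\mathcal T$ makes a positive element small, then so does a unitary conjugation, as measured by any given state in $S_\tau(A)$. The unitary is the polar part of a random, asymptotically circular element. The moment computation is that of the free central limit theorem [NS].

**Lemma 3.2.** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $N$ be a II$_1$ factor, $e\in A_+$, $T\in\mathcal T$, and let $h,d\in N$ satisfy $e\le h$ and $T(e)\le d$. Then for every $\varphi\in S_\tau(A)$,*
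$$\inf_{u\in\mathcal U(N)}\varphi(u^*eu)^{1/2}\le\eta\,\tau(h)^{1/2}+C_\eta\,\tau(d)^{1/2}.$$

*Proof.* Let $s$ be the sum of the unilateral shift and its adjoint on the Hilbert space with basis $\delta_0,\delta_1,\dots$. Its spectral measure at $\delta_0$ is the semicircle law. By approximating the sign function in $L^4$ of this measure, choose an odd real polynomial $p(t)=t\,p_0(t^2)$ with
$$\|(1-p(s)^2)\delta_0\|\le\eta.$$
Write $p(s)\delta_0=\sum_{l\text{ odd}}c_l\delta_l$, a finite sum, and put $C_\eta=\sum_l|c_l|\sqrt{l!}$.

Write $T=\sum b_k^*(\cdot)b_k$. For $x=(x_n)\in N^\omega$, put $q(x)=\lim_\omega\varphi(x_n^*ex_n)$. Then
$$q(x)\le\tau(hxx^*),\qquad \sum_k q(b_kx)\le\tau(x^*dx).\tag{3}$$
The first inequality also shows that $q$ is a well-defined positive quadratic form on $N^\omega$.

Let $Q$ be generated by $h$, $d$ and the $b_k$, and take $u_j$ as in (F4). With independent uniform signs $\varepsilon_{jk}$, put
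$$X_j=\sum_k\varepsilon_{jk}b_ku_j.$$
For a tuple $\mathbf j=(j_1,\dots,j_l)$, let $X(\mathbf j)=X_{j_1}X_{j_2}^*X_{j_3}\cdots$ be the alternating word. On elements $Y$ of $N^\omega$ depending on finitely many signs, define two Hilbertian seminorms:
$$|Y|_e^2=\mathbb E\,q(Y),\qquad |Y|_h^2=\mathbb E\,\tau(hYY^*).$$
By (3), $|Y|_e\le|Y|_h$.

*Step 1: moments.* The numbers $\mu(\mathbf j)=\mathbb E\,\tau(hX(\mathbf j))$ are bounded for each fixed length. They vanish if some index occurs exactly once.

Suppose each index in $\mathbf j$ occurs exactly twice, so that $\mathbf j$ defines a pairing. Then two equal neighbouring indices can be deleted without changing $\mu$. Indeed, $\mathbb E\,X_jX_j^*=1$. Also $\mathbb E\,X_j^*X_j=u_j^*T(1)u_j$, and under the trace this can be replaced by $\tau(T(1))=1$, because $u_j$ is free from $Q$ and the other $u_i$.

By such deletions, a non-crossing pairing reduces to the empty word. A crossing pairing reduces to a nonempty word with no equal neighbours, whose trace is zero by freeness. Thus $\mu(\mathbf j)=\tau(h)$ for non-crossing pairings and $\mu(\mathbf j)=0$ for crossing ones.

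*Step 2: a nearly unitary element.* For $n\in\mathbb N$ and odd $l$, put
$$w=n^{-1/2}\sum_{j\le n}X_j,\qquad M_l=n^{-l/2}\sum_{\mathbf j\in[n]^l}X(\mathbf j),\qquad V_l=n^{-l/2}\sum_{\substack{\mathbf j\in[n]^l\\ \text{entries distinct}}}X(\mathbf j).$$
Thus $M_l=(ww^*)^{(l-1)/2}w$. Put $Y=p_0(ww^*)w$.

Consider the $h$-inner product of $M_l$ or $V_l$ with $M_{l'}$ or $V_{l'}$. It is $n^{-(l+l')/2}$ times a sum of moments of length $l+l'$. There are only $O(n^{(l+l')/2-1})$ tuples that have no singleton and are not pairings. By Step 1, as $n\to\infty$ the inner product tends to $\tau(h)$ times the number of non-crossing pairings of $l+l'$ points having no pair inside a factor of type $V$.

The bijection between non-crossing pairings and Dyck paths shows that this number is
$$\langle s^l\delta_0,s^{l'}\delta_0\rangle\ \text{ for }(M_l,M_{l'}),\qquad\langle s^l\delta_0,\delta_{l'}\rangle\ \text{ for }(M_l,V_{l'}),\qquad\langle\delta_l,\delta_{l'}\rangle\ \text{ for }(V_l,V_{l'}).$$
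In the middle case one counts the paths whose last $l'$ steps go down. Since $p(s)\delta_0=\sum c_l\delta_l$, it follows that
$$\Big|Y-\sum_l c_lV_l\Big|_h\to0.\tag{4}$$

The same count gives $\mathbb E\,\tau(h(ww^*)^m)\to\tau(h)\langle s^{2m}\delta_0,\delta_0\rangle$. Therefore
$$\lim_n\mathbb E\,\tau\big(h(1-YY^*)^2\big)\le\eta^2\tau(h).$$
As $N^\omega$ is finite, we can write $Y=|Y^*|U$ with $U$ unitary. Then
$$(U-Y)(U-Y)^*=(1-|Y^*|)^2\le(1-YY^*)^2,$$
and so
$$\limsup_n|U-Y|_h\le\eta\,\tau(h)^{1/2}.\tag{5}$$

*Step 3: estimating $V_l$.* Let $\mathbf j$ have distinct entries, and write $X(\mathbf j)=X_{j_1}Z$. Average first over the signs $\varepsilon_{j_1k}$, and then use (3) and freeness:
$$|X(\mathbf j)|_e^2=\mathbb E\sum_kq(b_ku_{j_1}Z)\le\mathbb E\,\tau(Z^*u_{j_1}^*du_{j_1}Z)=\tau(d)\,\mathbb E\,\tau(Z^*Z)=\tau(d).$$
The last equality follows by deleting neighbours as in Step 1.

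Two such words with different sets of indices are orthogonal for $|\cdot|_e$, by sign symmetry. Each set of indices gives $l!$ words. Hence
$$|V_l|_e^2\le n^{-l}\binom nl(l!)^2\,\tau(d)\le l!\,\tau(d).\tag{6}$$

Combining (4), (5) and (6) gives
$$\limsup_n|U|_e\le\eta\,\tau(h)^{1/2}+C_\eta\,\tau(d)^{1/2}.$$
Every unitary of $N^\omega$ lifts to a sequence of unitaries of $N$. So $\inf_u\varphi(u^*eu)\le q(U)$ for every choice of signs, and the lemma follows. ∎

**Proposition 3.3.** *$K_N(\sigma)=\Sigma_N$ for every $\sigma\in\Sigma_N$.*

*Proof.* If $N$ is a matrix algebra, then $I(N)=N$ and there is nothing to prove. Otherwise, let $y=y^*\in I(N)$ and $\alpha=\min W_N(y)$. By (1), it suffices to prove $\inf_u\sigma(u^*yu)\le\alpha$.

Rigidity gives $E_\rho=\mathrm{id}$ for every $\rho\in\Sigma_N$. Lemma 3.1 therefore gives $\inf_{T\in\mathcal T}\rho(Ty)=\alpha$ for each such $\rho$. Given $\varepsilon>0$, minimax provides a single $T\in\mathcal T$ with $\max W_N(Ty)<\alpha+\varepsilon$.

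By (2), choose $m\in N$ with $m\le y$ and $\alpha-\varepsilon<\tau(m)\le\alpha$. Put $e=y-m$ and $h=\|y\|1-m$. Then $0\le e\le h$ and $\tau(h)\le2\|y\|+\varepsilon$. Also $\max W_N(Te)<2\varepsilon$, so (2) gives $d\in N$ with $T(e)\le d$ and $\tau(d)<2\varepsilon$. By Lemma 3.2,
$$\inf_u\sigma(u^*yu)=\tau(m)+\inf_u\sigma(u^*eu)\le\alpha+\Big(\eta\sqrt{2\|y\|+\varepsilon}+C_\eta\sqrt{2\varepsilon}\Big)^2.$$
Let $\varepsilon\to0$, and then let $\eta\to0$. ∎

**Proposition 3.4.** *For every $\varphi\in S_\tau(A)$ there is a pseudo-expectation $E:A\to I(N)$ with $\Sigma_N\circ E\subseteq K_N(\varphi)$.*

*Proof. Step 1: splitting off one half.* We claim that $K_N(\varphi)$ contains a state $\frac12(\sigma E'+\varphi')$, where $\sigma\in\Sigma_N$, $E'$ is a pseudo-expectation, and $\varphi'\in S_\tau(A)$.

Take $S_i$ as in (F2), and pass to a subnet so that $\varphi S_i\to\psi$. Let $T=\sum b_k^*(\cdot)b_k\in\mathcal T$ and write $S_i=\sum_jt_ju_j^*(\cdot)u_j$. Then $S_iT=\sum x_{jk}^*(\cdot)x_{jk}$ with $x_{jk}=t_j^{1/2}b_ku_j$, and
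$$\sum x_{jk}x_{jk}^*=1,\qquad\sum x_{jk}^*x_{jk}=S_i(T(1))\to1\ \text{ in norm}.$$
For $a\in A_+$, apply (F3) to $q(x)=\varphi(x^*ax)$. In the limit,
$$\psi(Ta)\le2\max_{\kappa\in K_N(\varphi)}\kappa(a).$$
Fix $\sigma\in\Sigma_N$. By Lemma 3.1, $\sigma E_\psi(a)$ satisfies the same bound. Minimax over $a\in A_+$ gives $\kappa\in K_N(\varphi)$ with $\varphi':=2\kappa-\sigma E_\psi\ge0$. Since $\varphi'|_N=\tau$, the claim follows.

*Step 2: iteration.* Starting from $\varphi_0=\varphi$, we construct pseudo-expectations $E_1,E_2,\dots$ and states
$$\kappa_n=\sum_{k=1}^n2^{-k}\sigma_{k,n}E_k+2^{-n}\varphi_n\in K_N(\varphi),\qquad\sigma_{k,n}\in\Sigma_N,\quad\varphi_n\in S_\tau(A).$$
Given $\kappa_n$, Step 1 provides a net $R_i\in\operatorname{Mix}(N)$ with $\varphi_nR_i\to\frac12(\sigma E_{n+1}+\varphi_{n+1})$. Bimodularity gives $E_kR_i=R_iE_k$. Pass to a subnet on which each $\sigma_{k,n}R_i$ converges. Then $\kappa_{n+1}=\lim_i\kappa_nR_i$ has the required form.

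Taking a cluster point as $n\to\infty$ gives $\sigma_k\in\Sigma_N$ with
$$\sum_{k\ge1}2^{-k}\sigma_kE_k\in K_N(\varphi).$$

*Step 3: aligning the $\sigma_k$.* Let $\sigma_0$ be an extreme point of $\Sigma_N$. By Proposition 3.3, some net $R_i\in\operatorname{Mix}(N)$ satisfies $(\sum2^{-k}\sigma_k)R_i\to\sigma_0$. Pass to a subnet on which every $\sigma_kR_i$ converges. By extremality, all these limits equal $\sigma_0$.

Hence $\sigma_0E\in K_N(\varphi)$, where $E=\sum2^{-k}E_k$. By Proposition 3.3 again,
$$\Sigma_N\circ E=K_N(\sigma_0)\circ E=K_N(\sigma_0E)\subseteq K_N(\varphi).\qquad∎$$

## 4. The distance formula

We return to an arbitrary inclusion $B\subseteq A$.

**Theorem 4.1.** *Let $\varphi$ be a state of $A$ whose restriction $\rho$ to $B$ is factorial. Then there are a fibre $N$ and a pseudo-expectation $E:A\to I(N)$ with $\Sigma_N\circ E\subseteq K_B(\varphi)$.*

*Proof. Case 1: $\rho$ is an extreme tracial state.* Let $N=\pi_\rho(B)''$. Apply Proposition 3.4 to $N\subseteq\mathbb B(L^2N)$ and the vector state $\chi$ of $\hat1$. This gives a pseudo-expectation $E_0$ with $\Sigma_N\circ E_0\subseteq K_N(\chi)$.

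By Kaplansky's theorem, $\pi_\rho(\mathcal U(B))$ is strongly dense in $\mathcal U(N)$. Hence $K_N(\chi)\circ\Phi_\varphi\subseteq K_B(\varphi)$. Take $E=E_0\Phi_\varphi$.

*Case 2: $\rho$ is a pure state of a traceless simple quotient $N$.* Then $N$ acts faithfully and irreducibly on the GNS space $H$. By Kadison transitivity, every unit vector of $H$ equals $\hat u$ for some $u\in\mathcal U(B)$. Therefore $\chi\Phi_\varphi\in K_B(\varphi)$ for every vector state $\chi$ of $\mathbb B(H)$, and hence for every state. Take $E=P\Phi_\varphi$, where $P:\mathbb B(H)\to I(N)$ is ucp and fixes $N$.

*The general case.* Since $K_B(\varphi)|_B=K_B(\rho)$, it suffices to find in $K_B(\rho)$ a state covered by Case 1 or Case 2. Let $M=\pi_\rho(B)''$, and regard $\rho$ also as a vector state on $M$. For $x=x^*\in B$, Kaplansky's theorem gives
$$\inf_{u\in\mathcal U(B)}\rho(u^*xu)=\inf_{u\in\mathcal U(M)}\rho(u^*\pi_\rho(x)u).\tag{7}$$

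If $M$ is finite, (F2) shows that (7) is at most $\tau_M(\pi_\rho(x))$. By (1), the extreme tracial state $\tau_M\pi_\rho$ lies in $K_B(\rho)$.

Suppose $M$ is infinite. In an infinite factor, the projections not equivalent to $1$ are closed under finite joins and generate a proper ideal. Let $J$ be its norm closure, and let $t$ be the minimum of the spectrum of $\pi_\rho(x)+J$.

For $\varepsilon>0$, the spectral projection of $\pi_\rho(x)$ for $(-\infty,t+\varepsilon]$ is not in $J$. It therefore equals $vv^*$ for an isometry $v\in M$, and $v^*\pi_\rho(x)v\le t+\varepsilon$. The isometry $v$ is a strong limit of unitaries of $M$: in its Wold decomposition, replace the shift by longer and longer cyclic shifts. Thus (7) is at most $t$.

By (1), $K_B(\rho)$ contains every state vanishing on $\pi_\rho^{-1}(J)$. Choose a maximal ideal $\mathfrak m\supseteq\pi_\rho^{-1}(J)$. If $B/\mathfrak m$ has a tracial state, take an extreme one; it is also extreme on $B$. Otherwise take a pure state of $B/\mathfrak m$. ∎

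**Proof of Theorem B.** Put $\mathcal C=D_B(a)-D_B(b)+X$ and $r=\inf_{c\in\mathcal C}\|c\|$. For $\Theta$ as in the statement and $\sigma\in\Sigma_N$, the contractive functional $\sigma\Theta$ maps $\mathcal C$ into $W_N(\Theta a)-W_N(\Theta b)$. So every distance on the right-hand side is at most $r$. We construct $\Theta$ attaining $r$.

Embed $B$ as $B\otimes1$ in $\tilde A=A\otimes M_2$. For $x\in A$, put $\tilde x=x\otimes e_{12}+x^*\otimes e_{21}$. The maximum of its spectrum is $\|x\|$. For a positive functional $\varphi$ on $\tilde A$, put
$$\lambda(\varphi)=\inf_{c\in\mathcal C}\varphi(\tilde c)\le r\varphi(1).$$
We have $\lambda(\varphi)=-\infty$ unless $\varphi(\tilde x)=0$ for all $x\in X$. When that holds,
$$\lambda(\varphi)=\inf_{u\in\mathcal U(B)}\varphi(u^*\tilde au)+\inf_{u\in\mathcal U(B)}\varphi(-u^*\tilde bu).\tag{8}$$
By minimax, the set $F$ of states with $\lambda(\varphi)\ge r$ is nonempty. It is compact and convex. Choose $\varphi\in F$ such that $\rho=\varphi|_B$ is an extreme point of $F|_B$.

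*We claim that $\rho$ is factorial.* Let $z_1,z_2$ be central projections of $B^{**}\subseteq\tilde A^{**}$ with $z_1+z_2=1$, and put $\varphi_j=\varphi(z_j\,\cdot\,z_j)$. Since $X$ is a bimodule, Kaplansky's theorem gives $\varphi_j(\tilde x)=0$ for $x\in X$.

Given $u_1,u_2\in\mathcal U(B)$, the elements $v_\pm=u_1z_1\pm u_2z_2$ are unitaries of $B^{**}$. For $y=y^*\in\tilde A$, Kaplansky's theorem gives
$$\varphi_1(u_1^*yu_1)+\varphi_2(u_2^*yu_2)=\tfrac12\sum_\pm\varphi(v_\pm^*yv_\pm)\ge\inf_{u\in\mathcal U(B)}\varphi(u^*yu).$$
Taking $y=\tilde a$ and $y=-\tilde b$ in turn, (8) yields
$$\lambda(\varphi_1)+\lambda(\varphi_2)\ge r=r\varphi_1(1)+r\varphi_2(1).$$
Hence $\lambda(\varphi_j)=r\varphi_j(1)$ for $j=1,2$. If $0<\rho(z_1)<1$, both normalised functionals $\varphi_j/\varphi_j(1)$ lie in $F$. Their restrictions to $B$ are distinct and have $\rho$ as a proper convex combination, which contradicts extremality. This proves the claim.

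Theorem 4.1 now gives a fibre $N$ and a pseudo-expectation $\tilde E:\tilde A\to I(N)$ with $\Sigma_N\circ\tilde E\subseteq K_B(\varphi)$. Define the bimodule map
$$\Theta(x)=2\tilde E(x\otimes e_{12}).\tag{9}$$
By Lemma 2.1(b), $\tilde E(1\otimes e_{11})=t1$ for some $t\in[0,1]$. A Stinespring dilation of $\tilde E$ then shows that $\|\Theta\|_{cb}\le2\sqrt{t(1-t)}\le1$.

For $\sigma\in\Sigma_N$ we have $\operatorname{Re}\sigma(\Theta x)=\sigma\tilde E(\tilde x)$. Hence $\sigma\Theta$ vanishes on the complex subspace $X$. Since $X$ is a bimodule, Lemma 2.1(a) gives $\Theta(X)=0$.

Finally, for $\sigma,\sigma'\in\Sigma_N$, both $\sigma\tilde E$ and $\sigma'\tilde E$ lie in $K_B(\varphi)$. By (8),
$$\operatorname{Re}\big(\sigma(\Theta a)-\sigma'(\Theta b)\big)\ge\lambda(\varphi)=r.\qquad∎$$

## 5. The characterisation

**Proposition 5.1.** *Let $X=X^*$ be a $B$-bimodule with $B\subseteq X\subseteq A$. The following are equivalent.*

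(a) *$\operatorname{dist}(D_B(a),X)=0$ for all $a\in A$.*

(b) *At every fibre, two pseudo-expectations that agree on $X$ are equal.*

*Proof.* (a)⇒(b). Averaging does not increase the distance to $X$. Successive averaging therefore gives a net $R_i\in\operatorname{Mix}(B)$ with $\operatorname{dist}(R_ia,X)\to0$ for all $a\in A$.

Let $E_1,E_2$ agree on $X$, and let $R_i$ act on $I(N)$ through $\pi$. Then
$$R_i(E_1-E_2)(a)=(E_1-E_2)(R_ia)\to0.$$
Fix $\sigma_0\in\Sigma_N$, and let $\sigma\in\Sigma_N$ be a cluster point of $\sigma_0R_i$. Then $\sigma E_1=\sigma E_2$. Bimodularity and Lemma 2.1(a) give $E_1=E_2$.

(b)⇒(a). Apply Theorem B with $b=0$, and take the maximiser (9). Since $X=X^*$, the map $\tilde E$ vanishes on both $X\otimes e_{12}$ and $X\otimes e_{21}$. For $|\zeta|\le1$, consider the completely positive map
$$E_\zeta(x)=\tilde E\big(x\otimes(1+\zeta e_{12}+\bar\zeta e_{21})\big).$$
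It agrees with $E_0$ on $X\supseteq B$, so it is a pseudo-expectation. By (b), $E_\zeta$ does not depend on $\zeta$. Hence $\Theta=0$, and the distance is $0$. ∎

**Proof of Theorem A.** Put $C=B'\cap A$ and $X=\operatorname{span}(BC)$. By bimodularity, (iv) is condition (b) of Proposition 5.1 for this $X$.

Suppose the inclusion has the relative Dixmier property. Then (iv) holds by Proposition 5.1. Also $B$ has the Dixmier property, because $B\cap C=Z(B)$. So (i)–(iii) hold by [ART].

Conversely, assume (i)–(iv). By Proposition 5.1, any $a\in A$ can be averaged arbitrarily close to a finite sum $\sum b_kc_k$ with $b_k\in B$ and $c_k\in C$. For $R\in\operatorname{Mix}(B)$ we have $R(\sum b_kc_k)=\sum R(b_k)c_k$. By [ART] and successive averaging, we can make all the $R(b_k)$ arbitrarily close to $Z(B)\subseteq C$. Hence $\operatorname{dist}(D_B(a),C)=0$ for every $a\in A$.

Put $a_0=a$, and choose $a_{n+1}\in D_B(a_n)$ with $\operatorname{dist}(a_{n+1},C)\le2^{-n}$. Averaging maps are contractions fixing $C$, so
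$$\|a_{n+1}-a_n\|\le2\operatorname{dist}(a_n,C).\tag{10}$$
Thus $(a_n)$ converges to a point of $D_B(a)\cap C$. ∎

**Proof of Corollary C.** Suppose every $D_B(a)$ meets $\mathbb C1$. Then $B$ has at most one tracial state, since traces are constant on Dixmier sets. Proposition 5.1 with $X=B$ gives uniqueness of the pseudo-expectation.

Conversely, let $E$ be the only pseudo-expectation at the only fibre, and take $\tilde E$ as in (9). For positive $m\in M_2$, the element $\tilde E(1\otimes m)$ is a scalar by Lemma 2.1(b). Hence the completely positive bimodule map $\tilde E(\,\cdot\otimes m)$ is a scalar multiple of $E$. By linearity the maximiser $\Theta$ is too, with a scalar of modulus at most $1$. Theorem B with $X=0$ now gives
$$\operatorname{dist}(D_B(a),z1)=\operatorname{dist}(W_N(E(a)),z)\qquad(z\in\mathbb C).$$
So $D_B(a)\cap\mathbb C1=W_N(E(a))$, which is nonempty.

For the last assertion, note that $N=B$ in both cases. Suppose a state $\rho$ of $B$ extends uniquely to $A$, and extend $\rho$ to a state $\sigma$ of $I(B)$. Any two pseudo-expectations satisfy $\sigma E_1=\sigma E_2$, so they are equal by Lemma 2.1(a). ∎

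## 6. Two further results

### Weak averaging

Let $M\subseteq\mathcal A$ be von Neumann algebras and $C=M'\cap\mathcal A$. The inclusion has the *weak Dixmier property* if the weak\* closure of $\operatorname{Mix}(M)a$ meets $C$ for every $a\in\mathcal A$. It has the *inner UCP-Dixmier property* if the same holds for the larger class of maps $\sum_{k\ge1}z_k^*(\cdot)z_k$, where $z_k\in M$ and $\sum z_k^*z_k=1$.

Zhou proved that the two properties are equivalent when $M$ is properly infinite [Zh, Theorem 4.1]. The halving argument of Proposition 3.4 removes this hypothesis.

**Theorem 6.1.** *The two properties are equivalent for every inclusion of von Neumann algebras.*

*Proof.* Assume the inner UCP-Dixmier property. Let $z$ be the largest finite central projection of $M$. Averaging over $1$ and $2z-1$ reduces the problem to the corners cut out by $z$ and $1-z$, and both inherit the hypothesis. By Zhou's theorem we may assume that $M$ is finite.

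All closures of sets of maps below are in the point-weak\* topology. Let $\mathcal D$ be the closure of $\operatorname{Mix}(M)$. Let $\mathcal B$ be the closure of the set of finite sums $\sum x_k^*(\cdot)x_k$ with $x_k\in M$, $\sum x_k^*x_k\le1$ and $\sum x_kx_k^*\le1$. Both sets are compact.

Take $S_i=\sum t_ju_j^*(\cdot)u_j$ as in (F2). Let $S'\in\mathcal D$ be a cluster point of the maps $S_i'=\sum t_ju_j(\cdot)u_j^*$.

Let $R=\sum z_k^*(\cdot)z_k$ be an inner ucp map, with partial sums $R_n$. The map $R_nS_i'$ has coefficients $x_{jk}=t_j^{1/2}u_j^*z_k$. These satisfy $\sum x_{jk}^*x_{jk}\le1$ and
$$\sum x_{jk}x_{jk}^*=S_i\Big(\sum_{k\le n}z_kz_k^*\Big).$$
The right side converges in norm to the centre-valued trace of $\sum_{k\le n}z_k^*z_k$, which is at most $1$. Since $R_n$ is normal, $R_nS'\in\mathcal B$. Hence $RS'\in\mathcal B$.

Fix $a\in\mathcal A$. Applying the hypothesis to $S'(a)$ and using compactness, we obtain $T\in\mathcal B$ that fixes $C$ pointwise and satisfies $T(a)\in C$.

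For finitely many $a_l\in\mathcal A_+$ and normal positive functionals $f_l$, apply (F3) to $q(x)=\sum_lf_l(x^*a_lx)$. This gives
$$\sum_lf_l(Ta_l)\le2\max_{U\in\mathcal D}\sum_lf_l(Ua_l).$$
Minimax over the convex cone of tensors $\sum f_l\otimes a_l$ gives $U\in\mathcal D$ such that $L=2U-T$ is a positive map. It is unital, hence contractive, and it fixes $C$. Since $Ua=\frac12Ta+\frac12La$,
$$\operatorname{dist}(Ua,C)\le\tfrac12\operatorname{dist}(a,C).$$
Iterate. As in (10), the resulting sequence converges in norm. Its limit lies in $C$ and in the weak\* closure of $\operatorname{Mix}(M)a$. ∎

### Unique extension of states is not necessary

An inclusion $B\subseteq A$ is *aperiodic* if, for every $a\in A$ and every nonzero hereditary subalgebra $D\subseteq B$,
$$\inf\{\|dad-b\|:\ d\in D_+,\ \|d\|=1,\ b\in B\}=0.$$
Kwaśniewski and Meyer showed that an aperiodic inclusion has a unique pseudo-expectation in Pitts's sense, that is, a unique ucp map $A\to I(B)$ fixing $B$. The converse is the question of [KM, Remark 7.5] and [Za, §1.2]. It is false.

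**Theorem 6.2.** *There is an inclusion $B\subseteq A$ of UHF algebras with the relative Dixmier property and a unique ucp map $A\to I(B)$ fixing $B$. This map is faithful. The inclusion is not aperiodic, and no state of $B$ extends uniquely to $A$.*

*Proof.* We define $B_k=M_{m_k}\otimes1\subseteq A_k=M_{m_k}\otimes M_{d_k}$, starting with $m_0=1$ and $d_0=2$.

Given these, let $H_k=\mathbb C^{d_k}\otimes\mathbb C^{m_k}$, and let $G_k$ be a finite $2^{-k-3}$-net in the unitary group of $H_k$. Put $\mathbb C^{m_{k+1}}=\mathbb C^{m_k}\otimes H_k$ and $\mathbb C^{d_{k+1}}=\ell^2(G_k)$. Embed $A_k$ in $A_{k+1}$ by
$$b\otimes x\mapsto\sum_{u\in G_k}b\otimes u(x\otimes1)u^*\otimes e_{uu}.$$
This maps $B_k$ into $B_{k+1}$. Let $B\subseteq A$ be the inductive limits, and let $\tau$ be the trace of $A$.

Let $R_k\in\operatorname{Mix}(B)$ be the average over a finite irreducible group of unitaries in $B_k$. The displayed formula shows that $R_{k+1}(x)=\tau(x)1$ for $x\in A_k$. Hence $R_k(x)\to\tau(x)1$ for all $x\in A$, which gives the relative Dixmier property.

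Let $\sigma$ be a cluster point of $\sigma_0R_k$, where $\sigma_0$ is any state of $I(B)$. Every ucp map $E:A\to I(B)$ fixing $B$ satisfies $\sigma E=\tau$. So $E$ is faithful, and it is unique by Lemma 2.1(a).

Let $a=\operatorname{diag}(1,-1)\in A_0$. We claim that for every unit vector $\xi\in\mathbb C^{m_k}$ there is a unit vector $\zeta\in\mathbb C^{d_k}$ with
$$\langle a(\xi\otimes\zeta),\xi\otimes\zeta\rangle\ge\tfrac12+2^{-k-1}.$$
This is clear for $k=0$. Assume it for $k$, and take a Schmidt decomposition $\xi=\sum_{i\le m_k}\lambda_i\xi_i\otimes\eta_i$ of a unit vector in $\mathbb C^{m_k}\otimes H_k$. Choose $\zeta_i$ for each $\xi_i$ by the inductive hypothesis.

Let $(f_i)$ be an orthonormal basis of $\mathbb C^{m_k}$. There is a unitary $v$ of $H_k$ with $v^*\eta_i=\zeta_i\otimes f_i$ for all $i$. Choose $u\in G_k$ within $2^{-k-3}$ of $v$, and let $\zeta=\delta_u$. Then
$$\langle a(\xi\otimes\zeta),\xi\otimes\zeta\rangle\ge\sum_i\lambda_i^2\langle a(\xi_i\otimes\zeta_i),\xi_i\otimes\zeta_i\rangle-2^{-k-2}\ge\tfrac12+2^{-k-2}.$$
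This proves the claim. The same argument applies to $-a$.

By convexity and weak\* compactness, every state $\rho$ of $B$ therefore has extensions $\varphi_\pm$ to $A$ with $\varphi_+(a)\ge\frac12$ and $\varphi_-(a)\le-\frac12$.

Given $d\in B_+$ of norm one, choose $\rho$ with $\rho(d)=1$. Then $\varphi_\pm(dad-b)=\varphi_\pm(a)-\rho(b)$ for every $b\in B$. These two values differ by at least $1$, so $\|dad-b\|\ge\frac12$. Hence the inclusion is not aperiodic. ∎

## References

[ABG] R. Archbold, J. Bunce, K. Gregson, *Extensions of states of C\*-algebras, II*, Proc. Roy. Soc. Edinburgh Sect. A 92 (1982).

[AGR] R. Archbold, I. Gogić, L. Robert, *Local variants of the Dixmier property and weak centrality for C\*-algebras*, arXiv:2106.00098.

[An] J. Anderson, *Extensions, restrictions, and representations of states on C\*-algebras*, Trans. Amer. Math. Soc. 249 (1979).

[ART] R. Archbold, L. Robert, A. Tikuisis, *The Dixmier property and tracial states for C\*-algebras*, J. Funct. Anal. 273 (2017).

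[ART2] R. Archbold, L. Robert, A. Tikuisis, *Maximally unitarily mixed states on a C\*-algebra*, arXiv:1709.08211.

[CRS] A. Chand, L. Robert, A. Sutradhar, *Simultaneous averaging to zero by unitary mixing operators*, arXiv:2012.02830.

[Di] J. Dixmier, *Les anneaux d'opérateurs de classe finie*, Ann. Sci. École Norm. Sup. 66 (1949).

[DP] S. Das, J. Peterson, *Poisson boundaries of II$_1$ factors*, Compos. Math. 158 (2022).

[Haa] U. Haagerup, *The Grothendieck inequality for bilinear forms on C\*-algebras*, Adv. Math. 56 (1985).

[Ham] M. Hamana, *Injective envelopes of C\*-algebras*, J. Math. Soc. Japan 31 (1979).

[HZ] U. Haagerup, L. Zsidó, *Sur la propriété de Dixmier pour les C\*-algèbres*, C. R. Acad. Sci. Paris 298 (1984).

[Ke] M. Kennedy, *An intrinsic characterization of C\*-simplicity*, Ann. Sci. École Norm. Sup. 53 (2020).

[KM] B. Kwaśniewski, R. Meyer, *Aperiodicity: the almost extension property and uniqueness of pseudo-expectations*, Int. Math. Res. Not. (2022).

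[NRS] P. W. Ng, L. Robert, P. Skoufranis, *Majorization in C\*-algebras*, arXiv:1608.04350.

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[Oz] N. Ozawa, *Dixmier approximation and symmetric amenability for C\*-algebras*, J. Math. Sci. Univ. Tokyo 20 (2013).

[Po95] S. Popa, *Free-independent sequences in type II$_1$ factors and related von Neumann algebras*, Astérisque 232 (1995).

[Po99] S. Popa, *The relative Dixmier property for inclusions of von Neumann algebras of finite index*, Ann. Sci. École Norm. Sup. 32 (1999).

[Po00] S. Popa, *On the relative Dixmier property for inclusions of C\*-algebras*, J. Funct. Anal. 171 (2000).

[PZ] D. Pitts, V. Zarikian, *Unique pseudo-expectations for C\*-inclusions*, arXiv:1508.05048.

[Rø] M. Rørdam, *Irreducible inclusions of simple C\*-algebras*, arXiv:2105.11899.

[Za] V. Zarikian, *Unique pseudo-expectations for dynamical C\*-inclusions*, arXiv:2608.00392.

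[Zh] S. Zhou, *A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA*, arXiv:2611.24787.
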